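\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ninf}[1]{\lVert #1\rVert_\infty}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1: #2.}\ }

\title{A short proof of well-posedness and longtime decay\\
for a one-dimensional model of an aging fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the global existence and uniqueness theorem of
Benoit, He, Le Bris and Leli\`evre for the Couette flow of an aging fluid.
After a classical change of unknowns, the theorem follows from the
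Cauchy--Lipschitz Theorem and one pointwise bound. We also shorten the proof
of their decay rates for a fluid between walls at rest.
\end{abstract}

\section{Introduction}

The aim of this note is to simplify the mathematical theory of a model for
\emph{aging fluids}, materials that stiffen at rest and are softened by flow.
In the model, which goes back to~\cite{DAL}, the state of the material is
recorded by a non-negative \emph{fluidity}~$f$, the value $f=0$ corresponding
to a solid. For a Couette flow across $\Omega=[0,1]$, the velocity~$u$, the
shear stress~$\tau$ and the fluidity satisfy
\begin{subequations}\label{sys}
\begin{align}
\rho u_t&=\eta u_{yy}+\tau_y,\label{sysu}\\
\lambda\tau_t&=Gu_y-f\tau,\label{syst}\\
f_t&=(-1+\xi|\tau|)f^2-\nu f^3,\label{sysf}
\end{align}
\end{subequations}
together with the boundary conditions
\begin{equation}\label{bc}
u(t,0)=0,\qquad u(t,1)=a\ge0 .
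\end{equation}
Here $\rho,\eta,\lambda,G,\xi,\nu$ are positive constants, and the subscripts
$t$ and $y$ denote derivatives. Global existence for related viscoelastic
shear flows is studied in~\cite{GS,Renardy}.

For~\eqref{sys} itself, Benoit, He, Le Bris and Leli\`evre~\cite{BHLL} proved
that arbitrary $H^1$ data with $f_0\ge0$ give rise to a unique global strong
solution. Theirs is the only proof we know. It derives four successive a priori
estimates: an energy estimate, an $H^2$ estimate on an auxiliary function, and
$L^\infty$ and $H^1$ estimates on $(\tau,f)$. These are then derived again for
an iterative scheme built on the linear Oldroyd-B system. The scheme is shown
to converge, and uniqueness is proved separately.

\medskip
The note is organized as follows.

In Section~\ref{sec:ex} we reprove that theorem without this chain of estimates
and without an approximating system. The obstacle in~\eqref{sys} is the
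derivative $u_y$ in the stress equation. We remove it by subtracting
from~$\tau$ a \emph{time} primitive~$p$ of the total stress $\eta u_y+\tau$,
suitably scaled. What remains is a heat equation for~$p$, coupled through
zero-order terms to two ordinary differential equations. Local existence and
uniqueness are then immediate. As $f\ge0$, the difference $\tau-p$ relaxes
towards~$-p$, at a rate whose size is irrelevant. The bound on~$\tau$ is
therefore \emph{linear}, and the solution is global. Its $H^1$ regularity comes
from translation invariance.

This type of change of unknowns is not new. It is due, in one-dimensional
viscoelasticity, to Andrews~\cite{Andrews} and Pego~\cite{Pego}; see~\cite{BS}
for an account. A similar potential appears in viscous gas dynamics~\cite{KS},
and a non-Newtonian shear flow is reduced to a parabolic equation coupled with
an ordinary differential equation in~\cite{NPT}. Our contribution is to apply
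the device to~\eqref{sys}, in a form that contains no nonlocal term and so
needs no energy estimate to close.

Section~\ref{sec:long}, which is not needed for well-posedness, treats the case
$a=0$. We recover all the convergence results and rates
of~\cite[Section~3]{BHLL}. From that work we keep the energy identity, the
equation for $1/f$, the splitting of $\tau$ into mean and fluctuation, and the
idea of differentiating in time. The estimates on the auxiliary function and
the study of a regularized damped wave equation are replaced by one elementary
linear inequality. We do not revisit the longtime results of~\cite{BHLL}
for~$a>0$.

\medskip
Throughout, $\norm{\cdot}$ and $\ninf{\cdot}$ are the $L^2$ and $L^\infty$
norms in~$y$, and
\[
k=\frac{G}{\lambda\eta},\qquad d=\frac\eta\rho,\qquad
\gamma=k+\frac f\lambda .
\]
Equation~\eqref{syst} thus reads $\tau_t=k\eta u_y-f\tau/\lambda$.

\section{Global existence and uniqueness}\label{sec:ex}

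The following is~\cite[Theorem~2.1]{BHLL}. The condition on the boundary
values of~$u_0$, implicit there, is forced by~\eqref{bc} and~\eqref{reg}.

\begin{thm}\label{th:ex}
Let $(u_0,\tau_0,f_0)\in H^1(\Omega)^3$, with $f_0\ge0$, $u_0(0)=0$ and
$u_0(1)=a$. Problem \eqref{sys}--\eqref{bc} has exactly one global solution
with these initial data such that, for every $T>0$,
\begin{equation}\label{reg}
u\in C([0,T];H^1)\cap L^2(0,T;H^2),\qquad \tau,f\in C([0,T];H^1).
\end{equation}
This solution satisfies $f\ge0$ and
\begin{equation}\label{regt}
u_t\in L^2(0,T;L^2),\qquad \tau_t,f_t\in C([0,T];L^2).
\end{equation}
\end{thm}

We first recall three classical facts. Let $\T=\R/2\mathbb Z$, and let
$K(t)=e^{td\partial_y^2}$ be the heat semigroup on~$\T$. It acts by convolution
with an even probability density, and is a strongly continuous contraction
semigroup on each of $C(\T)$, $L^2(\T)$ and $H^1(\T)$.
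\begin{enumerate}
\item[(A)] \emph{Heat equation} (by Fourier series). If $w_0\in H^1(\T)$ and
$g\in L^2(0,T;L^2(\T))$, then $w(t)=K(t)w_0+\int_0^tK(t-s)g(s)\,ds$ is the
unique solution of $w_t-dw_{yy}=g$, $w(0)=w_0$, in
$C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)$.

\item[(B)] \emph{Cauchy--Lipschitz Theorem}
\cite[Chapter~6, Theorem~1.4]{Pazy}. Let $S$ be a strongly continuous semigroup
on a Banach space~$X$, let $N:X\to X$ be Lipschitz on bounded sets, and let
$z_0\in X$. Then
\begin{equation}\label{mild}
z(t)=S(t)z_0+\int_0^tS(t-s)N(z(s))\,ds
\end{equation}
has a unique maximal solution $z\in C([0,T^*);X)$, of which every continuous
solution is a restriction. If $T^*<\infty$, then $z$ is unbounded.

\item[(C)] \emph{Relaxation.} Let $w'=-c\,(w-r)$, where $c\ge k$ and $r$ are
continuous functions of time. Then
\[
|w(t)|\le e^{-k(t-s)}|w(s)|+\sup_{[s,t]}|r|\qquad(s\le t).
\]
Indeed, the Duhamel formula integrates $r$ against the positive kernel
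$c(t')\exp(-\int_{t'}^tc)$, whose mass on $[s,t]$ is at most one.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
There are four steps. The first one reduces the problem to~\eqref{mild} and
yields uniqueness. The next two show that the solution of~\eqref{mild} is
global and lies in~$H^1$. The last one returns to~\eqref{sys}.

\step{1}{Change of unknowns and uniqueness}
Consider a solution in the class~\eqref{reg}. Property~\eqref{regt} is read off
the equations. Set
\[
p_0(y)=k\rho\int_0^y\big(u_0(x)-ax\big)\,dx,\qquad
p=p_0+k\int_0^t(\eta u_y+\tau)\,ds,\qquad q=\tau-p .
\]
By~\eqref{sysu}, $p_y=k\rho(u-ay)$, which vanishes at $y=0$ and $y=1$.
Moreover $dp_{yy}=k\eta(u_y-a)$. Since $p_t=k\eta u_y+k\tau$, we find
\begin{equation}\label{new}
\left\{
\begin{aligned}
p_t-dp_{yy}&=k(\tau+\eta a),\\
q_t&=-(k+f/\lambda)\,\tau,\\
f_t&=(-1+\xi|\tau|)f^2-\nu f^3,
\end{aligned}
\right.
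\qquad\text{where }\tau=p+q .
\end{equation}
The right-hand side is a locally Lipschitz function $N:\R^3\to\R^3$ of
$z=(p,q,f)$.

Extend $z$, and $z_0=(p_0,\tau_0-p_0,f_0)$, to even functions on~$\T$. The
extensions are in $H^1(\T)^3$, and $p\in C([0,T];H^2(\T))$ because $p_y$
vanishes at both ends of~$\Omega$. By~(A), $z$ solves~\eqref{mild} with
\[
X=C(\T)^3,\qquad S(t)=\operatorname{diag}\big(K(t),\mathrm{Id},\mathrm{Id}\big).
\]
By~(B), $z$ is determined by the data. So are $u=ay+p_y/(k\rho)$, $\tau=p+q$
and~$f$, which proves uniqueness.

\step{2}{Pointwise bound}
Conversely, let $z=(p,q,f)$ be the maximal solution of~\eqref{mild} given
by~(B), and put $\tau=p+q$. By uniqueness, $z$ is even in~$y$. The last two
equations of~\eqref{new} hold classically for each~$y$. In particular,
\begin{equation}\label{sign}
f=f_0\exp\int_0^t(-1+\xi|\tau|-\nu f)f\,ds\ \ge0 .
\end{equation}
Hence $q_t=-\gamma(q+p)$ with $\gamma\ge k$, and~(C) gives
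$\ninf{q(t)}\le\ninf{q(0)}+\sup_{s\le t}\ninf{p(s)}$. As $K$ is a contraction
on $C(\T)$, we also have
$\ninf{p(t)}\le\ninf{p_0}+k\int_0^t(\ninf{\tau}+\eta a)\,ds$. Therefore
\[
\ninf{\tau(t)}\le\ninf{q(0)}+2\ninf{p_0}
+2k\int_0^t\big(\ninf{\tau}+\eta a\big)\,ds .
\]
By the Gronwall Lemma, $\tau$ is bounded on bounded time intervals, and then so
are $p$ and~$q$. Finally, $f_t\le0$ whenever $\nu f\ge\xi|\tau|$, so that
\begin{equation}\label{fbound}
\ninf{f(t)}\le\max\Big(\ninf{f_0},\ \frac\xi\nu\sup_{s\le t}\ninf{\tau(s)}\Big).
\end{equation}
It follows from~(B) that $T^*=\infty$.

\step{3}{Regularity in $H^1$}
Fix $T>0$, and let $L$ be a Lipschitz constant of~$N$ on the range of~$z$ over
$[0,T]\times\T$. The translate $z(t,\cdot+h)$ also solves~\eqref{mild}, with
datum $z_0(\cdot+h)$. We subtract the two equations, take $L^2$ norms and apply
the Gronwall Lemma:
\[
\norm{z(t,\cdot+h)-z(t)}\le e^{Lt}\norm{z_0(\cdot+h)-z_0}
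\le e^{Lt}\norm{z_0'}\,|h| .
\]
Thus $z(t)$, and with it $N(z(t))$, is bounded in $H^1(\T)^3$ on $[0,T]$. Being
continuous in~$L^2$, the map $t\mapsto N(z(t))$ is weakly continuous, hence
measurable, in~$H^1$. Formula~\eqref{mild} now shows that
$z\in C([0,T];H^1(\T)^3)$.

\step{4}{Return to the velocity}
Let $v=p_y/(k\rho)$. Differentiating the first component of~\eqref{mild}
in~$y$ gives
\[
v(t)=K(t)v(0)+\frac1\rho\int_0^tK(t-s)\tau_y(s)\,ds .
\]
Here $\tau_y\in C([0,T];L^2)$. Also $v(0)\in H^1(\T)$, since it is the odd
extension of $u_0-ay\in H^1_0(\Omega)$. By~(A), the function $u=v+ay$
satisfies~\eqref{sysu} on~$\Omega$ and has the regularity~\eqref{reg}. It
satisfies~\eqref{bc} because $v$ is odd and $2$-periodic. By~(A) again, $p$
solves the first equation of~\eqref{new}, which reads $p_t=k\eta u_y+k\tau$.
Adding the second equation gives~\eqref{syst}, and the third one
is~\eqref{sysf}.
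\end{proof}

\begin{rmk}
Three properties of~\eqref{sysf} were used: its right-hand side is locally
Lipschitz in $(\tau,f)$, it preserves $f\ge0$, and it keeps $f$ bounded as long
as $\tau$ is bounded. Theorem~\ref{th:ex} holds for any fluidity law with these
properties.
\end{rmk}

\section{Longtime behaviour for walls at rest}\label{sec:long}

From now on $a=0$, norms are taken on~$\Omega$, and $(u,\tau,f)$ is the
solution given by Theorem~\ref{th:ex}. We write
$\overline\phi=\int_\Omega\phi$ and
\[
\Omega_+=\{y\in\Omega:\ f_0(y)>0\},\qquad\beta=\operatorname{meas}\Omega_+ .
\]
By~\eqref{sign}, $f$ is at all times positive on $\Omega_+$ and zero elsewhere.

\subsection{Case $f_0\not\equiv0$}

The next statement combines~\cite[Theorems~3.1 and~3.2]{BHLL}.

\begin{thm}\label{th:long}
Assume $f_0\not\equiv0$, so that $\beta>0$. Then
\begin{equation}\label{conv}
\norm{u(t)}_{H^1}+\ninf{\tau(t)}+\ninf{f(t)}\to0\qquad\text{as }t\to\infty .
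\end{equation}
Moreover, let $\alpha\in(0,1)$ and $b=\beta(1-\alpha)/\lambda$. There are
constants $\kappa$ and $t_0$ such that, for $t>t_0$,
\begin{align}
\norm{u(t)}_{H^1}+\norm{\tau(t)}&\le\kappa(1+t)^{-b},\label{r0}\\
\norm{u(t)}_{H^1}+\norm{(\tau-\overline\tau)(t)}&\le\kappa(1+t)^{-1-b},\label{r1}\\
\norm{(\eta u_y+\tau-\overline\tau)(t)}&\le\kappa(1+t)^{-2-b},\label{r2}
\end{align}
and, for all $y\in\Omega$ (all three terms being zero outside $\Omega_+$),
\begin{equation}\label{rf}
\frac1{\frac1{f(t_0,y)}+(1+\alpha)(t-t_0)}\le f(t,y)\le
\frac1{\frac1{f(t_0,y)}+(1-\alpha)(t-t_0)} .
\end{equation}
\end{thm}

The proof relies on a linear inequality. For $v\in L^2(\Omega)$, let $Jv$ be
the primitive of $k\rho v$ with zero mean, so that
$\ninf{Jv}\le k\rho\norm v$. With $\delta=\eta^2/(k\rho)^2$, set
\[
Q(v,\theta)=k\eta\rho\norm v^2+\norm\theta^2+\delta\norm{\theta-Jv}^2 .
\]
This form is equivalent to $\norm v^2+\norm\theta^2$, and also to
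$\norm v^2+\norm{\theta-Jv}^2$.

\begin{lem}\label{lem}
Let $(v,\theta)$ have the regularity \eqref{reg}--\eqref{regt} of $(u,\tau)$,
with $v=0$ on $\partial\Omega$ and $\overline\theta=0$. Suppose that, for some
$g\in C([0,\infty);L^2)$,
\begin{equation}\label{lin}
\rho v_t=\eta v_{yy}+\theta_y,\qquad\theta_t=k\eta v_y-(g-\overline g).
\end{equation}
Then $Q=Q(v,\theta)$ satisfies
\begin{equation}\label{Q}
Q'\le-2\mu Q+C\norm g^2
\end{equation}
at almost every time, where $\mu>0$ and $C$ depend only on $k,\eta,\rho$.
\end{lem}

\begin{proof}
As $\eta v_y+\theta$ has zero mean, the first equation gives
$(Jv)_t=k(\eta v_y+\theta)$. Hence $r=\theta-Jv$ solves
\begin{equation}\label{req}
r_t=-k\theta-(g-\overline g)=-k(r+Jv)-(g-\overline g).
\end{equation}
We multiply the equations~\eqref{lin} by $2k\eta v$ and $2\theta$,
multiply~\eqref{req} by $2r$, and integrate:
\begin{align*}
\frac d{dt}\big(k\eta\rho\norm v^2+\norm\theta^2\big)
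&=-2k\eta^2\norm{v_y}^2-2\int_\Omega g\theta,\\
\frac d{dt}\norm r^2&\le-k\norm r^2+k\norm{Jv}^2-2\int_\Omega gr .
\end{align*}
Since $\delta\norm{Jv}^2\le\eta^2\norm v^2\le\eta^2\norm{v_y}^2$, we obtain
$Q'\le-k\eta^2\norm v^2-\delta k\norm r^2+C\norm g\sqrt Q$. The Young
inequality gives~\eqref{Q}.
\end{proof}

We shall also use the following consequence of the Gronwall Lemma. For
$Y,A\ge0$ and $n,t_1>0$,
\begin{equation}\label{gron}
Y'\le-\mu Y+At^{-n}\ \text{ on }[t_1,\infty)\quad\Longrightarrow\quad
Y(t)\le C_{\mu,n,t_1}\big(Y(t_1)+A\big)\,t^{-n}\ \text{ on }[t_1,\infty).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:long}]
Steps~1 and~2 show that $\tau$ tends to zero uniformly. Steps~3 to~5 give the
rates. Constants $C$ are independent of time. Put
\[
m=\overline\tau,\qquad\theta=\tau-m,\qquad g=f\tau/\lambda,\qquad Q=Q(u,\theta).
\]
Then $m'=-\overline g$, and $(u,\theta)$ solves~\eqref{lin}, so that~\eqref{Q}
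holds.

\step{1}{The energy controls the stress pointwise}
The energy $E=k\eta\rho\norm u^2+\norm\tau^2$ satisfies $E\le Q+m^2$ and
\[
E'=-2k\eta^2\norm{u_y}^2-\frac2\lambda\int_\Omega f\tau^2 .
\]
So $E$ is non-increasing and $\int_0^\infty\!\int_\Omega f\tau^2<\infty$.
By~\eqref{req}, the continuous function $w=\tau-Ju$ solves, for each~$y$,
\[
w_t=-k\theta-g=-\gamma\big(w+Ju-km/\gamma\big).
\]
Since $\gamma\ge k$ and $\ninf{Ju}+|m|\le C\sqrt E$, fact~(C) yields
\begin{equation}\label{tauE}
\ninf{\tau(t)}\le e^{-k(t-s)}\ninf{w(s)}+C\sqrt{E(s)}\qquad(s\le t).
\end{equation}
Taking $s=0$, we see that $\tau$ is bounded on $[0,\infty)\times\Omega$.
By~\eqref{fbound}, so is~$f$.

\step{2}{The energy tends to zero}
We now have $\norm g^2\le C\int_\Omega f\tau^2$, so~\eqref{Q} shows that $Q$ is
integrable on $(0,\infty)$. As $\overline f m^2=\int_\Omega f(\tau-\theta)^2$,
the function
\[
\overline f E\le\overline f\,(Q+m^2)\le C\Big(Q+\int_\Omega f\tau^2\Big)
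\]
is integrable as well. On the other hand, on~$\Omega_+$,
\begin{equation}\label{invf}
(1/f)_t=1-\xi|\tau|+\nu f .
\end{equation}
The right-hand side is bounded, so $f\ge f_0/(1+Ct)$ and $\overline f$ is not
integrable. The monotone function $E$ must therefore tend to zero. Letting
$t\to\infty$ and then $s\to\infty$ in~\eqref{tauE}, we get
$\ninf{\tau(t)}\to0$.

\step{3}{Rate for the fluidity}
For large $t$, the right-hand side of~\eqref{invf} is at least $1/2$. This
and~\eqref{sysf} give
\begin{equation}\label{fdec}
\ninf{f(t)}\le Ct^{-1},\qquad\ninf{f_t(t)}\le Ct^{-2}.
\end{equation}
Hence the right-hand side of~\eqref{invf} tends to~$1$ uniformly. Integrating,
we obtain~\eqref{rf} for every sufficiently large~$t_0$, and $tf(t,y)\to1$
on~$\Omega_+$. By dominated convergence, $t\overline f(t)\to\beta$.

\step{4}{Rates for the stress}
Let $W=Q+m^2$. By~\eqref{fdec}, $\norm g^2\le Ct^{-2}W$ and
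\[
(m^2)'=-\frac2\lambda\big(\overline fm^2+m\,\overline{f\theta}\big)
\le-\frac2\lambda\overline fm^2+\mu Q+Ct^{-2}m^2 .
\]
We add~\eqref{Q} and use $t\overline f/\lambda\to\beta/\lambda>b$. For
large~$t$,
\[
W'\le-\frac2\lambda\overline fm^2-\mu Q+Ct^{-2}W\le-\frac{2b}t\,W .
\]
Thus $W\le Ct^{-2b}$. We feed the resulting bound on~$g$ back into~\eqref{Q}
and apply~\eqref{gron}. Altogether, for $t\ge1$,
\begin{equation}\label{taudec}
\norm\tau\le Ct^{-b},\qquad|m'|\le\norm g\le Ct^{-1-b},\qquad
\norm\theta\le Ct^{-1-b}.
\end{equation}

\step{5}{Rates for the velocity}
For $0<h\le1$, write $\phi^h(t)=(\phi(t+h)-\phi(t))/h$. The pair
$(u^h,\theta^h)$ solves~\eqref{lin} with the source $g^h$, and
\[
\lambda g^h=f(t+h)\,(\theta^h+m^h)+\tau f^h .
\]
Let $Q_h=Q(u^h,\theta^h)$. By~\eqref{fdec} and~\eqref{taudec},
$\norm{g^h}^2\le Ct^{-2}Q_h+Ct^{-4-2b}$ for $t\ge1$, uniformly in~$h$.
Lemma~\ref{lem} then gives
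\[
Q_h'\le-\mu Q_h+Ct^{-4-2b}\qquad(t\ge t_1),
\]
with $t_1$ independent of~$h$. By~\eqref{regt}, we may choose $t_1$ among the
times at which $(u,\theta)$ is differentiable in~$L^2$, so that $Q_h(t_1)$ is
bounded in~$h$. We apply~\eqref{gron} and let $h\to0$. This yields
$\norm{u_t}\le Ct^{-2-b}$ for almost every $t\ge t_1$.

Now $\eta u_y+\theta$ has zero mean, and its $y$-derivative is $\rho u_t$. By
the Poincar\'e inequality,
\begin{equation}\label{poinc}
\norm{\eta u_y+\theta}\le\rho\norm{u_t}.
\end{equation}
This proves~\eqref{r2} for almost every large~$t$, hence for every large $t$ by
continuity. Together with~\eqref{taudec}, it gives
$\norm{u_y}\le Ct^{-1-b}$. Estimates~\eqref{r0} and~\eqref{r1} follow, and so
does the remaining part of~\eqref{conv}.
\end{proof}

\subsection{Case $f_0\equiv0$}

Lemma~\ref{lem} also contains~\cite[Theorem~3.3]{BHLL}.

\begin{thm}
If $f_0\equiv0$, then $f\equiv0$ and, for large~$t$,
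\[
\norm{u_y(t)}+\norm{\tau(t)-\overline{\tau_0}}\le Ce^{-\mu t},
\]
where $C$ is independent of time and $\mu>0$ depends only on the coefficients.
\end{thm}

\begin{proof}
In the notation of the previous proof, $g=0$ and $m=\overline{\tau_0}$.
Lemma~\ref{lem} gives $Q'\le-2\mu Q$ and $Q_h'\le-2\mu Q_h$. Letting $h\to0$ as
in Step~5, we get $\norm\theta+\norm{u_t}\le Ce^{-\mu t}$ for almost every
large~$t$. We conclude by~\eqref{poinc} and continuity.
\end{proof}

\end{document}
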